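\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\rm e}}
\newcommand{\rr}{{\rm r}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\eps}{\varepsilon}

\title[Lack of compactness in critical Sobolev embeddings]
{On the lack of compactness in critical Sobolev embeddings into Orlicz spaces: the full range}
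\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the defect of compactness of the critical Sobolev embeddings into exponential Orlicz spaces in every dimension, with no symmetry and no compactness at infinity. Every bounded sequence in $W^{\sigma,N/\sigma}(\R^N)$, $0<\sigma<N$, and more generally in $B^{N/p}_{p,q}(\R^N)$ with $p<\infty$ and $1<q<\infty$, splits along a subsequence into translates of fixed functions, concentrations of Moser type and a small remainder. The statement fails for $p=\infty$ and for $q=\infty$. We also compute the limit of the Orlicz norm, the exact energy cost of the profiles and the optimal error made by keeping $\ell$ of them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lack of compactness in Sobolev embeddings into Lebesgue spaces}

When $\sigma q<N$, the embedding of $\dot W^{\sigma,q}(\R^N)$ into $L^{Nq/(N-\sigma q)}(\R^N)$ is invariant under translations and dilations, so it is not compact. Following the work of P.-L.~Lions \cite{Lions}, it was shown by S.~Solimini \cite{So}, P.~G\'erard \cite{Ge} and S.~Jaffard \cite{Ja} that there is no other obstruction. Along a subsequence, a bounded sequence is a sum of translated and dilated profiles, up to an error which is small in the target space. See \cite{BCK} for many other pairs of spaces with a common scaling. We are concerned here with the limiting case $\sigma q=N$, where the target space has no scaling.

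\subsection{Critical Sobolev embeddings}

Unless otherwise stated,
$$N\geq1,\qquad 1\leq p<\infty,\qquad 1<q<\infty,\qquad q'=q/(q-1),$$
and functions are complex valued. Fix a radial function $\rho$ whose Fourier transform is smooth, equal to $1$ for $|\xi|\le1/2$ and to $0$ for $|\xi|\geq1$. For $t\geq0$, set
$$
\rho_t=\e^{Nt}\rho(\e^t\cdot),\quad S_tu=\rho_t*u,\quad D_tu=\partial_tS_tu,\quad A_u(t)=\e^{Nt/p}\|D_tu\|_{L^p}.
$$
The critical Besov space $\cB=B^{N/p}_{p,q}(\R^N)$ is normed by
$$
\|u\|_{\cB}=\|u\|_{L^p}+\|A_u\|_{L^q(\R^+)}.
$$
We work in $\cB$ because it contains the usual critical spaces. By Jawerth's embedding \cite{Jaw}, $F^{N/q}_{q,r}\hookrightarrow\cB$ for $p>q$ and $0<r\leq\infty$. This covers $W^{1,N}(\R^N)$ for $N\ge2$, and the Sobolev, Bessel potential and Slobodeckij spaces of order $\sigma=N/q$ built on $L^q$. By real interpolation, the potential space of order $\sigma\in\,]0,N[$ built on the Lorentz space $L^{N/\sigma,q}$ also embeds in $\cB$ when $p>N/\sigma$.

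Let $u^*$ be the decreasing rearrangement of $|u|$. For $q\leq\nu\leq\infty$, set
$$
\|u\|_{\cL_\nu}=\Big\|\frac{u^*(\e^{-Nt})}{(1+t)^{1/q'}}\Big\|_{L^\nu(\R^+,\frac{dt}{1+t})}.
$$
It is classical that $\|u\|_{\cL_\nu}\leq C\|u\|_\cB$ (see \cite{BW,Tr}). On sets of finite measure, $\cL_\infty$ is the Orlicz space $\exp L^{q'}$, and $\cL_q$ is the smaller Brezis--Wainger space. These quasi-norms only see the large values of $u$. On the whole space, an Orlicz norm also depends on the small values.

\begin{defi}
Let $1\leq m<\infty$. A convex increasing function $\phi:\R^+\to\R^+$ is \emph{$m$-admissible} if $\phi(0)=0$,
$$
\log\phi(s)\sim s^{q'}\ \ (s\to\infty)\qquad\mbox{and}\qquad s^{-m}\phi(s)\to c_\phi\in[0,\infty[\ \ (s\to0).
$$
A constant $\kappa>0$ being fixed, we put
$$
\|u\|_{L^\phi}=\inf\Big\{\lambda>0;\ \int_{\R^N}\phi(|u|/\lambda)\,dx\leq\kappa\Big\}.
$$
\end{defi}

The model case is $N=q=m=2$ and $\phi(s)=\e^{s^2}-1$, for which $c_\phi=1$.

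\subsection{Lack of compactness in the embeddings into Orlicz spaces}

Compactness can be lost by translation, by spreading of the $L^m$ mass, and by concentration. The last phenomenon is displayed by the functions of J.~Moser \cite{Mo},
$$
\alpha^{1/q'}\,{\mathbf L}\Big(\frac{-\log|x|}{\alpha}\Big),\qquad {\mathbf L}(s)=\min(s_+,1),\qquad\alpha\to\infty.
$$
H.~Bahouri, M.~Majdoub and N.~Masmoudi \cite{BMM} proved that a weakly null sequence of $H^1_{rad}(\R^2)$ which is compact at infinity is a superposition of such functions, with general profiles in place of ${\mathbf L}$, up to an error small in the Orlicz space. They removed the radial symmetry in \cite{BMM2}, by symmetrization and capacity arguments. Adimurthi and C.~Tintarev \cite{AT} treated $H^1_0$ of a bounded planar domain by means of the maps $z\mapsto z^j$. H.~Bahouri and G.~Perelman \cite{BP} reached $H^{N/2}(\R^N)$, for even $N$, by Fourier analysis. Radial sequences were studied in $W^{1,N}_0$ of a ball in \cite{AOT} and in $H^2(\R^4)$ in \cite{BZ1}, and other Young functions on $\R^2$ in \cite{BZ2}.

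To our knowledge, the nonradial decompositions obtained so far all concern Hilbert spaces, and all assume that no mass escapes to infinity. In particular they do not cover $W^{1,N}$ for $N\geq3$, even on a ball. Our purpose is to remove both restrictions.

\subsection{Fundamental remark}

In \cite{BMM}, a radial function is studied through its values on the circle of radius $\e^{-t}$. We use instead $S_tu(x)$, which is the mean value of $u$ on the ball $B(x,\e^{-t})$ up to a bounded error. Set
$$
h(x,y)=\log_+\frac1{|x-y|}\in[0,\infty].
$$
The functions $t\mapsto S_tu(x)$ and $t\mapsto S_tu(y)$ differ by a bounded quantity as long as $t\le h(x,y)$. For larger $t$, their derivatives contribute separately to the norm of $u$. Bounded errors are negligible in a concentration, so $u$ behaves like a function on a tree whose derivative is in $L^q$ along each branch. We shall remove the branches one at a time. This requires neither symmetrization nor a scalar product.

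The following vocabulary comes from \cite{BMM,BMM2,BP}.

\begin{defi}\label{ortho}
A \emph{scale} is a sequence $\ua=(\alpha_n)$ of positive numbers tending to infinity, and a \emph{core} is a sequence $\ux=(x_n)$ in $\R^N$. We write $\ua\perp\underline\beta$ if $|\log(\alpha_n/\beta_n)|\to\infty$. The set of \emph{profiles} is
$$
\cP=\big\{\psi\in C(\R);\ \psi'\in L^q(\R),\ \psi=0\mbox{ on }]-\infty,0]\big\}.
$$
A finite or infinite family $(\ua^{(j)},\ux^{(j)},\psi^{(j)})_{j\geq1}$ is \emph{orthogonal} if, whenever $i<j$, either $\ua^{(i)}\perp\ua^{(j)}$, or
$$
\ua^{(i)}=\ua^{(j)},\qquad \frac{h(x_n^{(i)},x_n^{(j)})}{\alpha_n^{(i)}}\to a_{ij}<\infty\qquad\mbox{and}\qquad\psi^{(j)}=0\mbox{ on }[0,a_{ij}].
$$
\end{defi}

Moser's functions are too rough to belong to all our spaces, so we smooth them. Fix a radially nonincreasing $\chi\in\cD(B(0,1))$ equal to $1$ on $B(0,1/\e)$. The \emph{elementary concentration} associated with $(\ua,\ux,\psi)$ is
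\begin{equation}\label{defg}
g_n(x)=\alpha_n^{-1/q}\int_0^\infty\psi'\Big(\frac t{\alpha_n}\Big)\chi\big(\e^t(x-x_n)\big)\,dt.
\end{equation}
It is supported in $B(x_n,1)$, and we shall see in Lemma \ref{single} that
\begin{equation}\label{sharp}
g_n(x)=\alpha_n^{1/q'}\,\psi\Big(\frac{-\log|x-x_n|}{\alpha_n}\Big)+o(1)\qquad\mbox{in }L^1\cap L^\infty.
\end{equation}

\subsection{Statement of the results}

The families below may be finite or empty, in which case missing terms are read as zero. Weak convergence is meant in the sense of distributions.

\begin{thm}\label{main}
Let $N\geq1$, $1\leq p<\infty$, $1<q<\infty$, and let $\|u_n\|_\cB\leq M$. Up to a subsequence, there exist nonzero functions $w^{(k)}\in\cB$ and cores $\uy^{(k)}$ with
$$
u_n(\cdot+y_n^{(k)})\rightharpoonup w^{(k)},\qquad|y_n^{(k)}-y_n^{(k')}|\to\infty\quad(k\neq k'),
$$
and an orthogonal family $(\ua^{(j)},\ux^{(j)},\psi^{(j)})$ with nonzero profiles and elementary concentrations $g_n^{(j)}$, such that the remainder defined for $\ell\geq0$ by
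\begin{equation}\label{decomp}
u_n=\sum_{k=1}^\ell w^{(k)}(\cdot-y_n^{(k)})+\sum_{j=1}^\ell g_n^{(j)}+\rr_n^{(\ell)}
\end{equation}
satisfies
\begin{equation}\label{small}
\lim_{\ell\to\infty}\limsup_{n\to\infty}\|\rr_n^{(\ell)}\|_{\cL_\nu}=0\qquad\mbox{for all }q<\nu\leq\infty.
\end{equation}
Moreover, with $\bar p=\max(p,q)$ and $C$ independent of $\ell$ and of the sequence,
\begin{equation}\label{stab}
\begin{gathered}
\sum_k\|w^{(k)}\|_\cB^{\bar p}+\sum_j\|{\psi^{(j)}}'\|_{L^q}^{\bar p}\leq CM^{\bar p},\\
\limsup_{n\to\infty}\|\rr_n^{(\ell)}\|_\cB\leq CM.
\end{gathered}
\end{equation}
\end{thm}

The ranges are optimal. We show in the Appendix that the theorem fails for $\nu=q$, for $q=\infty$ and for $p=\infty$, while for $q\leq1$ the space $\cB$ embeds in $L^\infty$.

From now on, \eqref{decomp} is the decomposition built in Section \ref{extraction}, where the largest concentration is removed first. We set
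\begin{equation}\label{Lambda}
\Lambda=\max_{s>0}\frac{|\psi^{(1)}(s)|}{(Ns)^{1/q'}}.
\end{equation}
The next result accounts for the whole Orlicz norm.

\begin{thm}\label{orlicz}
Assume in addition that $\|u_n\|_{L^m}$ has a finite limit, and let $\phi$ be $m$-admissible. Then
$\mu:=\lim\|u_n\|_{L^m}^m-\sum_k\|w^{(k)}\|_{L^m}^m$ is nonnegative, and
\begin{equation}\label{remphi}
\lim_{\ell\to\infty}\limsup_{n\to\infty}\Big|\,\|\rr_n^{(\ell)}\|_{L^\phi}-\Big(\frac{c_\phi\mu}\kappa\Big)^{1/m}\Big|=0.
\end{equation}
The integral $\int\phi(|u_n|/\lambda)\,dx$ tends to infinity if $0<\lambda<\Lambda$. If $\lambda>\Lambda$, it tends to
$$
I(\lambda):=\sum_k\int\phi(|w^{(k)}|/\lambda)\,dx+\frac{c_\phi\mu}{\lambda^m}<\infty.
$$
Consequently $\|u_n\|_{L^\phi}\to\inf\{\lambda>\Lambda;\ I(\lambda)\leq\kappa\}$.
\end{thm}

\begin{rems}\quad\\
{\bf a)} The remainder is small in $L^\phi$ if and only if $c_\phi\mu=0$. The number $\mu$ is the mass lost by spreading, whose role in Trudinger--Moser problems is known from \cite{Is}. No other choice of profiles could absorb it: by \eqref{decomp} and \eqref{small}, $\liminf\int_{\R^N\setminus F_n}|u_n|^m\geq\mu$ for any sets $F_n$ of bounded measure.\\
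{\bf b)} Under the hypotheses of \cite{BMM,BMM2,BP}, one has $u_n\to0$ in $L^2$. There is then no $w^{(k)}$, and $\mu=0$ for $m=2$.
\end{rems}

For the usual Sobolev norms, \eqref{stab} has a sharp form. Let $\sigma=N/q$, and let $T$ be one of the operators
$$
\nabla^\sigma\ \ (\sigma\mbox{ an integer}),\qquad(-\Delta)^{\sigma/2},\qquad\nabla(-\Delta)^{(\sigma-1)/2}\ \ (\sigma>1),
$$
with $|Tu(x)|$ the Euclidean norm. When $\sigma<1$, we also allow
$$
Tu(x)=\Big(z\mapsto\frac{u(x+z)-u(x)}{|z|^{2N/q}}\Big),
$$
with $|Tu(x)|$ the norm in $L^q(dz)$; this gives the Gagliardo seminorm. Put
$$
E(u,\Omega)=\int_\Omega|Tu|^q\,dx,\qquad E(u)=E(u,\R^N).
$$
The space $X=\{u\in L^q;\ E(u)<\infty\}$ is $F^\sigma_{q,2}$ or $F^\sigma_{q,q}$, so it embeds in $\cB$ for any fixed $p>q$. Finally, with $\cC=\{1<|x|<\e\}$, let
$$
\gamma=E(\log|\cdot|,\cC)\in\,]0,\infty[,\qquad\beta=N\gamma^{1/(q-1)}.
$$
For $T=\nabla$, one has $\gamma=|{\mathbb S}^{N-1}|$, and $\beta$ is Moser's exponent.

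\begin{thm}\label{energy}
Let $(u_n)$ be bounded in $X$ and decomposed as in \eqref{decomp}. For $1\le\ell\leq\infty$, set
$$
\cE_\ell=\sum_{k=1}^\ell E(w^{(k)})+\gamma\sum_{j=1}^\ell\|{\psi^{(j)}}'\|_{L^q}^q.
$$
{\bf a)} We have $\cE_\infty\leq\liminf E(u_n)$.\\
{\bf b)} We have $E(u_n)\to\cE_\infty$ if and only if $\lim_{\ell}\limsup_nE(\rr_n^{(\ell)})=0$.\\
{\bf c)} If $q=2$, then $E(u_n)=\cE_\ell+E(\rr_n^{(\ell)})+o(1)$ for each finite $\ell$.\\
{\bf d)} Conversely, take any $w^{(1)},\dots,w^{(\ell)}\in X$, any mutually diverging cores $\uy^{(k)}$ and any orthogonal family of $\ell$ triplets. Then the energy of $\sum_kw^{(k)}(\cdot-y_n^{(k)})+\sum_jg_n^{(j)}$ tends to $\cE_\ell$.
\end{thm}

\begin{cor}\label{cor}
Let $(u_n)$ be as in Theorem \ref{energy}, with $E(u_n)\leq1$ and $\|u_n\|_{L^q}$ convergent. Let $\phi$ be $q$-admissible.\\
{\bf a)} We have $\Lambda\leq\beta^{-1/q'}\big(1-\sum_kE(w^{(k)})\big)^{1/q}$.\\
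{\bf b)} Either $\int\phi(\beta^{1/q'}|u_n|)\,dx\to I(\beta^{-1/q'})$, or $E(u_n-g_n)\to0$, where $g_n$ is an elementary concentration with profile $\zeta\gamma^{-1/q}{\mathbf L}$ and $|\zeta|=1$.\\
{\bf c)} If $u_n\to0$ in $L^q$, then for every $\ell\geq0$
\begin{equation}\label{rate}
\min_{0\leq j\leq\ell}\ \limsup_{n\to\infty}\|\rr_n^{(j)}\|_{L^\phi}\leq\frac1{\beta^{1/q'}(\ell+1)^{1/q}}.
\end{equation}
For each $\ell$, there is such a sequence for which no sum of at most $\ell$ elementary concentrations gives a smaller error.
\end{cor}

\begin{rems}\quad\\
{\bf a)} In the variable $-\log|x-x_n|$, the function $g_n$ is the convolution of the main term of \eqref{sharp} with a fixed mollifier. For $T=\nabla$, the energy of their difference therefore tends to zero, and Theorem \ref{energy} c) gives back the energy identity of \cite{BMM,BMM2}.\\
{\bf b)} That identity is false in $W^{1,N}$ for $N\geq3$. Take $u_n=n^{1/q'}\psi_n(-\frac1n\log|x|)$, where $\psi_n\in\cP$ and $\psi_n'(s)=(1+{\rm sgn}\sin2\pi ns)\one_{[0,1]}(s)$. The only profile is ${\mathbf L}$. The concentration and the remainder each have limit energy $\gamma$, whereas $E(u_n)=2^{N-1}\gamma$.\\
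{\bf c)} The constants $\beta$ are not new. They are the sharp Trudinger--Moser exponents of \cite{Mo,Ad,Ma,SS}. For the Gagliardo seminorm, $\beta$ was shown to be an upper bound in \cite{PR,Iu}, and to be the sharp exponent in \cite{LW}.\\
{\bf d)} Together with Theorem \ref{orlicz}, Corollary \ref{cor} a) is a form of Lions' principle \cite{Lions,CCH,LW} in which all the translation profiles count. For functions supported in a fixed ball, Corollary \ref{cor} b) says that the critical functional can lose weak continuity only along Moser sequences. For $H^1_0$ of a planar domain, this is the main theorem of \cite{AT}.
\end{rems}

\subsection{Structure of the paper}

Section \ref{extraction} contains the construction of the decomposition and the proofs of Theorems \ref{main} and \ref{orlicz}. Section \ref{secenergy} deals with Theorem \ref{energy} and Corollary \ref{cor}. The counterexamples at the endpoints are in the Appendix.

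We write $a\lesssim b$ for $a\leq Cb$, where $C$ depends only on the fixed data $N,p,q,\rho,\chi,T$ and $m$. Subsequences are not relabeled.

\section{Extraction of scales, cores and profiles}\label{extraction}

We follow the exhaustion scheme of \cite{So,Ge,BMM}, driven by two quantities. For a bounded sequence $v=(v_n)$ in $\cB$, let $\eta(v)$ be the supremum of $\|w\|_\cB$ over all weak limits $w$ of subsequences of translates $v_n(\cdot+y_n)$, and let
$$
\Lambda(v)=\lim_{R\to\infty}\ \sup_{n\geq R,\ t\geq R}\frac{\|S_tv_n\|_{L^\infty}}{(Nt)^{1/q'}}.
$$
Neither quantity increases under extraction, and $\Lambda(\cdot)$ is a seminorm. The next lemma, proved in the following subsection, shows that it is enough to make both small.

\begin{lem}\label{heart}
If $(v_n)$ is bounded in $\cB$, then for every $L\geq0$
$$
\limsup_{n\to\infty}\|v_n\|_{\cL_\infty}\lesssim(1+L)^{1/q'}\big(\eta(v)+\Lambda(v)\big)+\e^{-NL/p}\limsup_{n\to\infty}\|v_n\|_\cB.
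$$
\end{lem}

\subsection{Local means}

The estimates below are standard Littlewood--Paley theory. Means over small balls were already used to detect concentration in \cite{So,AT}, and the logarithm of the frequency is the basic variable of \cite{BP}.

\begin{lem}\label{basic}
Let $u\in\cB$, $0\leq t'\leq t$ and $L\geq0$. Then $\|S_0u\|_{L^\infty}\lesssim\|u\|_\cB$ and
\begin{gather}
\|S_tu-S_{t'}u\|_{L^\infty}\lesssim\int_{t'}^tA_u(\tau)\,d\tau\leq(t-t')^{1/q'}\|u\|_\cB,\label{vert}\\
\|\nabla S_tu\|_{L^\infty}\lesssim\e^t\|u\|_\cB,\qquad\|u-S_tu\|_{L^p}\lesssim\e^{-Nt/p}\|u\|_\cB,\label{hor}\\
u^*(\e^{-Nt})\leq\|S_{t+L}u\|_{L^\infty}+C\e^{-NL/p}\|u\|_\cB.\label{rearr}
\end{gather}
If the points $z_j$ are at mutual distance at least $\e^{-t}$, then
\begin{equation}\label{sample}
\sum_j|D_tu(z_j)|^p\lesssim A_u(t)^p.
\end{equation}
If $|F(y)|\leq K(1+|y|)^{-N-\eps}$ with $\eps>0$, then for all $x$
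\begin{equation}\label{mean}
\Big|\int u(x+\e^{-t}y)F(y)\,dy-S_tu(x)\int F\Big|\leq C_{K,\eps}\|u\|_\cB.
\end{equation}
\end{lem}

\begin{proof}
The spectrum of $D_tu$ lies in $\{\e^t/2\leq|\xi|\leq\e^t\}$. Bernstein's inequalities give
$$\|D_tu\|_{L^\infty}+\e^{-t}\|\nabla D_tu\|_{L^\infty}\lesssim A_u(t),\qquad\|S_0u\|_{W^{1,\infty}}\lesssim\|u\|_{L^p}.$$
Integrating in $t$, and writing $u-S_tu=\int_t^\infty D_\tau u\,d\tau$, we get \eqref{vert} and \eqref{hor} from H\"older's inequality. Estimate \eqref{rearr} follows because $f^*(\tau)\leq\tau^{-1/p}\|f\|_{L^p}$.

Next, $D_tu=\rho_{t+1}*D_tu$, so $|D_tu|^p\lesssim|\rho_{t+1}|*|D_tu|^p$. Since $\sum_j|\rho_{t+1}(z_j-y)|\lesssim\e^{Nt}$ for all $y$, we obtain \eqref{sample}.

By \eqref{hor}, the $L^p$ norm of $(u-S_tu)(x+\e^{-t}\cdot)$ is at most $C\|u\|_\cB$. We may thus replace $u$ by $S_tu$ in the first integral of \eqref{mean}, and it remains to see that
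$$
|S_tu(x+\e^{-t}y)-S_tu(x)|\lesssim\log(2+|y|)\,\|u\|_\cB.
$$
Put $t'=(t-\log_+|y|)_+$. By \eqref{vert}, replacing $S_t$ by $S_{t'}$ produces an error of this size. Finally $|S_{t'}u(x+\e^{-t}y)-S_{t'}u(x)|\lesssim\|u\|_\cB$, by the gradient bound if $t'>0$ and by the bound on $S_0u$ if $t'=0$.
\end{proof}

We record three consequences. First, since $A_u\in L^q$ and $1<q<\infty$,
\begin{equation}\label{fixed}
\|S_tu\|_{L^\infty}=o(t^{1/q'})\qquad(t\to\infty).
\end{equation}
Second, $u^*(\e^{-Nt})\lesssim\|u\|_\cB+\int_0^tA_u$, so the inequalities of Hardy and H\"older give
\begin{equation}\label{embed}
\|u\|_{\cL_q}+\|u\|_{\cL_\infty}\lesssim\|u\|_\cB.
\end{equation}
Third, by \eqref{hor}, \eqref{embed} and Ascoli's theorem, a bounded sequence of $\cB$ has a subsequence converging in $L^m_{loc}$ for all finite $m$. The limit is in $\cB$ by Fatou's lemma.

\begin{proof}[Proof of Lemma \ref{heart}]
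In view of \eqref{rearr}, it suffices to show that
$$
\limsup_{n\to\infty}\,(1+t_n)^{-1/q'}|S_{t_n}v_n(x_n)|\lesssim\eta(v)+\Lambda(v)
$$
for any $t_n\geq0$ and $x_n\in\R^N$. Along a subsequence where $t_n\to\infty$, this is the definition of $\Lambda(v)$. Along a subsequence where $t_n\to t<\infty$ and $v_n(\cdot+x_n)\rightharpoonup w$, we have $S_{t_n}v_n(x_n)\to S_tw(0)$, and $|S_tw(0)|\lesssim(1+t)^{1/q'}\|w\|_\cB$ by \eqref{vert}.
\end{proof}

\subsection{Elementary concentrations and their traces}

\begin{lem}\label{synth}
Let $1<q\leq\infty$. Consider finitely many points $z_j$ and functions $b_j\in L^q(\R^+)$. Assume that, for each $t$, the points $z_j$ such that $b_j(t)\neq0$ are at mutual distance at least $\e^{-t}$. Then, with $b=(\sum_j|b_j|^p)^{1/p}$,
$$
\Big\|\int_0^\infty\sum_jb_j(t)\chi\big(\e^t(\cdot-z_j)\big)\,dt\Big\|_\cB\lesssim\|b\|_{L^q}.
$$
\end{lem}

\begin{proof}
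Call $F_t$ the integrand. The supports of its terms have bounded overlap, so
$$\|F_t\|_{L^p}+\e^{-(N+1)t}\|\nabla^{N+1}F_t\|_{L^p}\lesssim\e^{-Nt/p}b(t).$$
This bounds the $L^p$ norm of the integral. It also gives
$$
\e^{N\tau/p}\|D_\tau F_t\|_{L^p}\lesssim\e^{N(\tau-t)/p}\min\big(1,\e^{-(N+1)(\tau-t)}\big)\,b(t).
$$
The kernel is an integrable function of $\tau-t$, and Young's inequality concludes.
\end{proof}

\begin{lem}\label{single}
An elementary concentration $(g_n)$ is bounded in $\cB$, tends to zero in $L^m$ for $1\leq m<\infty$, and satisfies \eqref{sharp}. Moreover, uniformly in $n$, $t\geq0$ and $y$,
\begin{equation}\label{Stg}
S_tg_n(y)=\alpha_n^{1/q'}\psi\Big(\frac{\min(t,h(y,x_n))}{\alpha_n}\Big)+O(1).
\end{equation}
\end{lem}

\begin{proof}
The functions $b_n=\alpha_n^{-1/q}\psi'(\cdot/\alpha_n)$ have constant norm in $L^q$, and $|b_n|\rightharpoonup0$ in $L^q$. Hence $(g_n)$ is bounded in $\cB$ by Lemma \ref{synth}, and
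$$\|g_n\|_{L^m}\lesssim\int_0^\infty|b_n(t)|\e^{-Nt/m}dt\to0.$$
Let $\tau=-\log|x-x_n|$. The cutoff in \eqref{defg} equals $1$ for $t\leq\tau-1$ and $0$ for $t\geq\tau$, while the main term of \eqref{sharp} is $\int_0^\tau b_n$. The difference vanishes outside $B(x_n,1)$, and is bounded by the $L^q$ norm of $\psi'$ on an interval of length $1/\alpha_n$. This proves \eqref{sharp}.

By \eqref{mean}, $S_tg_n(y)$ is the mean of $g_n$ on $B(y,\e^{-t})$, up to $O(1)$. The functions $\tau\mapsto\alpha_n^{1/q'}\psi(\tau/\alpha_n)$ are H\"older continuous of order $1/q'$, uniformly in $n$. So \eqref{Stg} follows if
$$
x\mapsto|h(x,x_n)-\min(t,h(y,x_n))|
$$
has a bounded mean on that ball. If $|y-x_n|\geq2\e^{-t}$, this function is at most $\log2$ there. Otherwise it is at most $\log2+|\log(\e^t|x-x_n|)|$, whose mean is bounded.
\end{proof}

Call \emph{ray} a pair $(\ua,\ux)$ formed by a scale and a core. A bounded sequence $(v_n)$ of $\cB$ has the \emph{trace} $\Psi$ on this ray if
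$$
\Psi_n(s):=\alpha_n^{-1/q'}S_{\alpha_ns}v_n(x_n)\to\Psi(s)\qquad\mbox{for all }s\geq0.
$$
We extend $\Psi$ by zero for $s<0$. By Lemma \ref{basic}, $\Psi_n(0)\to0$ and
$\Psi_n'(s)=\alpha_n^{1/q}D_{\alpha_ns}v_n(x_n)$
is bounded in $L^q(\R^+)$. Therefore a trace always exists along a subsequence. It belongs to $\cP$, the convergence is locally uniform, and $\Psi_n'\rightharpoonup\Psi'$ in $L^q(\R^+)$.

For an orthogonal family, write $i\sim j$ when $\ua^{(i)}=\ua^{(j)}$, and set
$$
s_j=\max\big(\{0\}\cup\{a_{ij};\ i<j,\ i\sim j\}\big).
$$
This is the height at which the $j$-th ray leaves the previous ones.

\begin{lem}\label{trace}
Let $g_n$ be associated with $(\ua,\ux,\psi)$, and let $\uy$ be a core such that $h(x_n,y_n)/\alpha_n\to a\in[0,\infty]$.\\
{\bf a)} The traces of a bounded sequence of $\cB$ on $(\ua,\ux)$ and $(\ua,\uy)$ agree for $s\leq a$.\\
{\bf b)} The trace of $(g_n)$ on $(\ua,\uy)$ is $\psi(\min(\cdot,a))$. Its trace on any ray whose scale is orthogonal to $\ua$ is zero.\\
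{\bf c)} For a finite orthogonal family, $\sum_ig_n^{(i)}$ has a trace $\Psi^{(j)}$ on the $j$-th ray, and ${\psi^{(j)}}'=\one_{]s_j,\infty[}\,{\Psi^{(j)}}'$.
\end{lem}

\begin{proof}
If $0<s<a$, then $|x_n-y_n|\leq\e^{-\alpha_ns}$ for large $n$, so a) follows from \eqref{hor}. Assertion b) follows from \eqref{Stg} and from the fact that $\sup_{[0,s]}|\psi|=o(s^{1/q'})$ both as $s\to0$ and as $s\to\infty$. By b) and orthogonality, the indices $i>j$ do not contribute to $\Psi^{(j)}$, and
$$
\Psi^{(j)}=\psi^{(j)}+\sum_{i<j,\ i\sim j}\psi^{(i)}(\min(\cdot,a_{ij})).
$$
The sum is constant on $[s_j,\infty[$ and $\psi^{(j)}$ vanishes on $[0,s_j]$, which gives c).
\end{proof}

\subsection{Extraction of the translations}

This step is classical. Write $W_n^{(\ell)}$ and $G_n^{(\ell)}$ for the first and second sums in \eqref{decomp}. Suppose that $\ell\geq0$ functions and mutually diverging cores have been chosen, with
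\begin{equation}\label{weaknull}
(u_n-W_n^{(\ell)})(\cdot+y_n^{(k)})\rightharpoonup0\qquad(k\leq\ell).
\end{equation}
Let $\eta_\ell=\eta(u-W^{(\ell)})$, computed along the current subsequence. If $\eta_\ell=0$, we stop. Otherwise we extract so that
$$(u_n-W_n^{(\ell)})(\cdot+y_n^{(\ell+1)})\rightharpoonup w^{(\ell+1)},\qquad\|w^{(\ell+1)}\|_\cB\geq\eta_\ell/2.$$
By \eqref{weaknull}, the new core diverges from the previous ones. Hence $u_n(\cdot+y_n^{(\ell+1)})\rightharpoonup w^{(\ell+1)}$, and \eqref{weaknull} holds at rank $\ell+1$. At the end we pass to a diagonal subsequence.

Integrating over large disjoint balls centered at the $y_n^{(k)}$, we find
$$
\sum_k\|w^{(k)}\|_{L^p}^p\leq M^p,\qquad\sum_kA_{w^{(k)}}(t)^p\leq\liminf_{n\to\infty}A_{u_n}(t)^p.
$$
By Fatou's lemma, $\|(\sum_kA_{w^{(k)}}^p)^{1/p}\|_{L^q}\leq M$. Now the inclusion $\ell^p\subset\ell^{\bar p}$ and Minkowski's inequality give, for any functions $f_k$,
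\begin{equation}\label{mink}
\Big(\sum_k\|f_k\|_{L^q}^{\bar p}\Big)^{1/\bar p}\leq\Big\|\Big(\sum_k|f_k|^p\Big)^{1/p}\Big\|_{L^q}.
\end{equation}
Thus $\sum_k\|w^{(k)}\|_\cB^{\bar p}\lesssim M^{\bar p}$, and $\eta_\ell\to0$. Since the cores diverge, $A_{W_n^{(\ell)}}(t)^p\to\sum_{k\leq\ell}A_{w^{(k)}}(t)^p$ for each $t$, and similarly for the $L^p$ norms. Dominated convergence yields
\begin{equation}\label{boundW}
\limsup_{n\to\infty}\|W_n^{(\ell)}\|_\cB\leq2M.
\end{equation}

\subsection{Extraction of the scales and profiles}

We construct the triplets by induction, under the following hypothesis, which is void for $\ell=0$.

\medskip
\noindent$(H_\ell)$\quad\emph{The first $\ell$ triplets form an orthogonal family, and $v_n=u_n-G_n^{(\ell)}$ has zero trace on each of the first $\ell$ rays.}
\medskip

Let $\Lambda_\ell=\Lambda(v)$, computed along the current subsequence. If $\Lambda_\ell=0$, we stop. Otherwise, after extraction, there is a ray $(\ua,\ux^{(\ell+1)})$ such that
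$$
(N\alpha_n)^{-1/q'}|S_{\alpha_n}v_n(x_n^{(\ell+1)})|\to\Lambda_\ell,
$$
and such that $\alpha_n/\alpha_n^{(i)}$ converges in $[0,\infty]$ for each $i\leq\ell$. If one of these limits is a number $c\in\,]0,\infty[$, we set $\ua^{(\ell+1)}=\ua^{(i)}$ for that index. If not, we set $\ua^{(\ell+1)}=\ua$ and $c=1$. In both cases the new scale is equal or orthogonal to each of the previous ones.

Extracting again, we may assume that the limits $a_{i,\ell+1}\in[0,\infty]$ exist for $i\sim\ell+1$, and that $(v_n)$ has a trace on the new ray. We call this trace $\psi^{(\ell+1)}$. By locally uniform convergence, $|\psi^{(\ell+1)}(c)|=(Nc)^{1/q'}\Lambda_\ell$, whence
\begin{equation}\label{big}
\|{\psi^{(\ell+1)}}'\|_{L^q}\geq N^{1/q'}\Lambda_\ell.
\end{equation}

Let $i\leq\ell$ with $i\sim\ell+1$. By $(H_\ell)$ and Lemma \ref{trace} a), $\psi^{(\ell+1)}(s)=0$ for $s\le a_{i,\ell+1}$. In particular $a_{i,\ell+1}$ is finite, and the enlarged family is orthogonal. By Lemma \ref{trace} b), $(g_n^{(\ell+1)})$ has zero trace on the first $\ell$ rays, and the trace $\psi^{(\ell+1)}$ on the new one. This proves $(H_{\ell+1})$.

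We finally pass to a diagonal subsequence. At the first step $c=1$, so $|\psi^{(1)}(1)|=N^{1/q'}\Lambda_0$. On the other hand $\psi^{(1)}$ is a trace of $(u_n)$, so $|\psi^{(1)}(s)|\leq(Ns)^{1/q'}\Lambda(u)$ for all $s>0$, and $\Lambda(u)\leq\Lambda_0$. The number defined in \eqref{Lambda} therefore satisfies
\begin{equation}\label{first}
\Lambda=\Lambda(u)=N^{-1/q'}|\psi^{(1)}(1)|.
\end{equation}

\subsection{Conclusion}

It remains to show that the profiles are summable. Fix $\ell$, and choose compact intervals $K_j\subset\,]s_j,\infty[$ for $j\leq\ell$. For large $n$, the following holds for every $t$: the indices $j$ such that $t\in\alpha_n^{(j)}K_j$ all have the same scale, and their cores are at mutual distance at least $\e^{-t}$. The first claim comes from the orthogonality of distinct scales. The second comes from the inequality $\min K_j>a_{ij}$ for $i<j$, $i\sim j$.

Let $\Psi_n^{(j)}(s)=(\alpha_n^{(j)})^{-1/q'}S_{\alpha_n^{(j)}s}u_n(x_n^{(j)})$, and let $\cI$ run over the classes of $\{1,\dots,\ell\}$ for the relation $\sim$. A change of variable in each class and \eqref{sample} give
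\begin{multline*}
\sum_{\cI}\int_0^\infty\Big(\sum_{j\in\cI}\one_{K_j}|{\Psi_n^{(j)}}'|^p\Big)^{q/p}ds\\
=\int_0^\infty\Big(\sum_{j\leq\ell}\one_{\alpha_n^{(j)}K_j}(t)\,|D_tu_n(x_n^{(j)})|^p\Big)^{q/p}dt\lesssim M^q.
\end{multline*}
By $(H_\ell)$ and Lemma \ref{trace} c), ${\Psi_n^{(j)}}'\rightharpoonup{\psi^{(j)}}'$ in $L^q(K_j)$. We use weak lower semicontinuity, and then let $K_j$ exhaust $]s_j,\infty[$. This gives
\begin{equation}\label{tree}
\sum_{\cI}\int_0^\infty\Big(\sum_{j\in\cI}|{\psi^{(j)}}'|^p\Big)^{q/p}ds\lesssim M^q,
\end{equation}
uniformly in $\ell$. By \eqref{mink} and $\bar p\geq q$, we get $\sum_j\|{\psi^{(j)}}'\|_{L^q}^{\bar p}\lesssim M^{\bar p}$. Hence $\Lambda_\ell\to0$ by \eqref{big}.

Now split each ${\psi^{(j)}}'$ in \eqref{defg} into its restrictions to $K_j$ and to $\R\setminus K_j$. Apply Lemma \ref{synth} to all the first parts together, using \eqref{tree}, and to each second part separately. We obtain
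$$
\limsup_{n\to\infty}\|G_n^{(\ell)}\|_\cB\lesssim M+\sum_{j\leq\ell}\|{\psi^{(j)}}'\|_{L^q(\R\setminus K_j)}.
$$
The last sum can be made arbitrarily small. With \eqref{boundW}, this completes the proof of \eqref{stab}.

Since $G_n^{(\ell)}\to0$ in $L^1$, we have $\eta(\rr^{(\ell)})\leq\eta_\ell$. Since $\Lambda(W^{(\ell)})=0$ by \eqref{fixed}, we have $\Lambda(\rr^{(\ell)})\leq\Lambda_\ell$. Lemma \ref{heart} then gives
$$
\limsup_{n\to\infty}\|\rr_n^{(\ell)}\|_{\cL_\infty}\lesssim(1+L)^{1/q'}(\eta_\ell+\Lambda_\ell)+M\e^{-NL/p}.
$$
Letting $\ell$ and then $L$ tend to infinity proves \eqref{small} for $\nu=\infty$. The case $q<\nu<\infty$ follows from \eqref{stab}, \eqref{embed} and the inequality $\|v\|_{\cL_\nu}\leq\|v\|_{\cL_q}^{q/\nu}\|v\|_{\cL_\infty}^{1-q/\nu}$. Theorem \ref{main} is proved.

The same two facts on $G_n^{(\ell)}$ and $W_n^{(\ell)}$, together with \eqref{weaknull} and $(H_\ell)$, show that for $j,k\leq\ell$
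\begin{equation}\label{free}
\rr_n^{(\ell)}(\cdot+y_n^{(k)})\rightharpoonup0,\qquad(\rr_n^{(\ell)})\mbox{ has zero trace on the $j$-th ray}.
\end{equation}

\subsection{The Orlicz norm}

\begin{lem}\label{tail}
Let $(v_n)$ be bounded in $\cB$, let $\phi$ be $m$-admissible and let $\lambda>\Lambda(v)$. Then
$$
\lim_{K\to\infty}\limsup_{n\to\infty}\int_{|v_n|>K}\phi(|v_n|/\lambda)\,dx=0.
$$
If moreover $v_n\to0$ in $L^m$, then $\limsup\|v_n\|_{L^\phi}\leq\Lambda(v)$.
\end{lem}

\begin{proof}
Take $\Lambda(v)<\lambda_1<\lambda$. By \eqref{rearr}, there is $\tau_0>0$ such that $v_n^*(\tau)\leq\lambda_1(\log1/\tau)^{1/q'}$ for $\tau\leq\tau_0$ and large $n$. In that range $\phi(v_n^*(\tau)/\lambda)\leq C\tau^{-\vartheta}$ with $\vartheta<1$. For large $K$, the set $\{v_n^*>K\}$ lies in $]0,\exp(-(K/\lambda_1)^{q'})]$, and the first claim follows. The second follows from the first, because $\phi(s/\lambda)\leq C_Ks^m$ for $s\leq K$.
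\end{proof}

\begin{proof}[Proof of Theorem \ref{orlicz}]
We have $u_n(\cdot+y_n^{(k)})\to w^{(k)}$ in $L^m_{loc}$, so $\mu\geq0$. On the union of the balls $B(y_n^{(k)},R)$, $k\leq\ell$, the $L^m$ norm of $u_n-W_n^{(\ell)}$ tends to zero. Outside, that of $W_n^{(\ell)}$ is small when $R$ is large. As $G_n^{(\ell)}\to0$ in $L^m$, we deduce that
\begin{equation}\label{mass}
\lim_{\ell\to\infty}\lim_{n\to\infty}\|\rr_n^{(\ell)}\|_{L^m}^m=\mu.
\end{equation}
If $\|v\|_{\cL_\infty}\leq\eps$, then $v^*(\tau)\leq\eps(1+\log_+1/\tau)^{1/q'}$ for all $\tau>0$. So \eqref{small} and dominated convergence give, for all $\delta,\lambda>0$,
\begin{equation}\label{large}
\lim_{\ell\to\infty}\limsup_{n\to\infty}\int_{|\rr_n^{(\ell)}|>\delta}\Big(1+|\rr_n^{(\ell)}|^m+\phi(|\rr_n^{(\ell)}|/\lambda)\Big)dx=0.
\end{equation}
The function $H(s)=\phi(s/\lambda)-c_\phi\lambda^{-m}s^m$ is $o(s^m)$ at the origin. By \eqref{mass} and \eqref{large}, $\int\phi(|\rr_n^{(\ell)}|/\lambda)\,dx$ therefore approaches $c_\phi\mu\lambda^{-m}$ as $n$ and then $\ell$ tend to infinity. This holds for every $\lambda>0$, which proves \eqref{remphi}.

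Let $\lambda>\Lambda$. The convergence of the integral to $I(\lambda)$ amounts to
\begin{equation}\label{Hconv}
\int H(|u_n|)\,dx\to\sum_k\int H(|w^{(k)}|)\,dx.
\end{equation}
We first prove \eqref{Hconv} with $H$ replaced by a continuous function $H_1$ with compact support in $[2\delta_0,\infty[$, $\delta_0>0$. If $\omega$ is its modulus of continuity and $\delta\leq\delta_0$, then for any $v$
$$
\int\big|H_1(|u_n|)-H_1(|v|)\big|\leq\omega(\delta)\,\big|\{|u_n|\geq\delta_0\}\big|+2\|H_1\|_{L^\infty}\big|\{|u_n-v|>\delta\}\big|.
$$
Take $v=\sum_{k\leq\ell}(\one_{B(0,R)}w^{(k)})(\cdot-y_n^{(k)})$, whose terms have disjoint supports for large $n$. Let successively $n$, $R$ and $\ell$ tend to infinity, using \eqref{large}, and then let $\delta\to0$. This gives \eqref{Hconv} for $H_1$.

Now write $H=H_0+H_1+H_2$ by a continuous partition of unity, with $H_1$ as above, $|H_0(s)|\leq\eps s^m$, and $|H_2(s)|\leq2\phi(s/\lambda)\one_{s>K}$ with $K$ large. The contribution of $H_0$ to both sides of \eqref{Hconv} is $O(\eps)$. By Lemma \ref{tail} and \eqref{first}, $\limsup\int|H_2|(|u_n|)\,dx$ is small. By the previous case and monotone convergence, this quantity bounds $\sum_k\int|H_2|(|w^{(k)}|)\,dx$. Hence \eqref{Hconv} holds, and $I(\lambda)<\infty$.

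Let $0<\lambda<\Lambda$, and write $\alpha_n=\alpha_n^{(1)}$. By \eqref{mean} and \eqref{first}, the mean of $u_n$ on $B(x_n^{(1)},\e^{-\alpha_n})$ has modulus $(\Lambda+o(1))(N\alpha_n)^{1/q'}$. Jensen's inequality on this ball gives
$$
\int\phi(|u_n|/\lambda)\,dx\geq\exp\Big(N\alpha_n\big((\Lambda/\lambda)^{q'}-1+o(1)\big)\Big)\to\infty.
$$
Finally, $\lambda I(\lambda)$ is nonincreasing by convexity, so $I$ takes the value $\kappa$ at most once. The formula for $\lim\|u_n\|_{L^\phi}$ follows.
\end{proof}

\section{Study of the energy}\label{secenergy}

\subsection{Technical tools}

Besides the uniform convexity of $L^q$, we use three properties of $E$.

\smallskip
\noindent\emph{Invariance.} Since $\sigma q=N$, we have $E(v\circ\tau,\Omega)=E(v,\tau(\Omega))$ for every similarity $\tau$ of $\R^N$.

\smallskip
\noindent\emph{Duality.} There is a set $\cF$ of continuous functions, each satisfying $\int f=0$ and $|f(x)|\leq C_f(1+|x|)^{-N-\sigma}$, such that
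\begin{equation}\label{dual}
E(v,\cC)^{1/q}=\sup_{f\in\cF}\Big|\int vf\,dx\Big|\qquad\mbox{for $v\in X$ and for $v=\log|\cdot|$.}
\end{equation}
Indeed, take $f={}^tT\Phi$, where $\Phi$ runs over the test functions of norm at most one in $L^{q'}$ supported in $\cC$, or in $\cC\times(\R^N\setminus\{0\})$ for the Gagliardo seminorm. In the latter case $f\in\cD(\R^N)$. In the other cases the symbol of $T$ is homogeneous of degree $\sigma>0$ and smooth away from the origin, which gives the decay and the cancellation.

\smallskip
\noindent\emph{Decay.} In all cases $|T\chi(x)|^q\lesssim(1+|x|)^{-2N}$. Hence
$$
\theta(t):=E(\chi,\e^t\cC)^{1/q}\lesssim\e^{-N|t|/q}.
$$

The first lemma says that a trace costs at least as much energy as the corresponding multiple of the logarithm. It is proved by averaging over rotations and dilations.

\begin{lem}\label{lower}
Let $(v_n)$ be bounded in $X$, with trace $\Psi$ on $(\ua,\ux)$. Let $J\subset\,]0,\infty[$ be a finite union of bounded open intervals, and $\Omega_n=\{x;\ -\log|x-x_n|\in\alpha_nJ\}$. Then
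$$
\liminf_{n\to\infty}E(v_n,\Omega_n)\geq\gamma\int_J|\Psi'|^q\,ds.
$$
\end{lem}

\begin{proof}
Let $f\in\cF$, and let $\bar f$ be its average over the orthogonal group. By invariance and \eqref{dual}, for $v\in X$,
\begin{equation}\label{test}
\Big|\int v(x+\e^{-t}y)\bar f(y)\,dy\Big|\leq E(v,x+\e^{-t}\cC)^{1/q}.
\end{equation}
Viewing $\bar f$ as a function of the radius, set
$$
F(y)=|y|^{-N}\int_0^{|y|}\bar f(r)r^{N-1}dr=-|y|^{-N}\int_{|y|}^\infty\bar f(r)r^{N-1}dr.
$$
Then $|F(y)|\leq C_f(1+|y|)^{-N-\sigma}$ and $\partial_t\big(\e^{Nt}F(\e^ty)\big)=\e^{Nt}\bar f(\e^ty)$. An integration by parts gives
$$c_f:=\int F\,dy=-\int f(y)\log|y|\,dy.$$
Thus the integral in \eqref{test} is the derivative in $t$ of $\int v(x+\e^{-t}y)F(y)\,dy$. By \eqref{mean}, the latter differs from $c_fS_tv(x)$ by at most $C_f\|v\|_\cB$.

We integrate \eqref{test} over $[t_1,t_2]\subset\R^+$ and use H\"older's inequality. A given point belongs to $x+\e^{-t}\cC$ only for $t$ in an interval of length one. Hence
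\begin{multline*}
|c_f|\,|S_{t_2}v(x)-S_{t_1}v(x)|\\
\leq(t_2-t_1)^{1/q'}E\big(v,\{\e^{-t_2}<|\cdot-x|<\e^{1-t_1}\}\big)^{1/q}+C_f\|v\|_\cB.
\end{multline*}
Suppose first that $J=\,]a,b[$. Take $v=v_n$, $x=x_n$, $t_1=\alpha_na+1$ and $t_2=\alpha_nb$. Divide by $\alpha_n^{1/q'}$ and let $n\to\infty$. Since $\sup_f|c_f|=\gamma^{1/q}$ by \eqref{dual}, we find
$$
\liminf_{n\to\infty}E(v_n,\Omega_n)\geq\gamma\,(b-a)\Big|\frac{\Psi(b)-\Psi(a)}{b-a}\Big|^q.
$$
In general, cut $J$ into small intervals and add these inequalities, the corresponding annuli being disjoint. As the mesh tends to zero, the piecewise means of $\Psi'$ converge to $\Psi'$ in $L^q(J)$, which gives the result.
\end{proof}

\begin{lem}\label{upper}
An elementary concentration $(g_n)$ with profile $\psi$ is bounded in $X$, and $E(g_n)\to\gamma\|\psi'\|_{L^q}^q$.
\end{lem}

\begin{proof}
We may take $x_n=0$. Assume first that $\psi'$ has compact support, so that $g_n\in\cD(\R^N)$. For $f\in\cF$, let $k_f(t)=\int\chi(\e^tx)f(x)\,dx$. Then $|k_f|\leq\theta$. If $e_1$ is a unit vector,
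$$
\int_\R\big(\chi(\e^tx)-\chi(\e^te_1)\big)dt=-\log|x|,
$$
and the integrand has constant sign. Since $\int f=0$, Fubini's theorem gives $\int k_f\,dt=c_f$. By invariance and \eqref{dual},
$$
\Theta_n(s):=\alpha_n^{1/q}E(g_n,\e^{-\alpha_ns}\cC)^{1/q}=\sup_{f\in\cF}\Big|\int_\R\psi'\Big(s+\frac t{\alpha_n}\Big)k_f(t)\,dt\Big|.
$$
Moreover $E(g_n)=\|\Theta_n\|_{L^q(\R)}^q$, again by Fubini's theorem. It follows that
\begin{equation}\label{unif}
E(g_n)^{1/q}\leq\|\theta\|_{L^1}\|\psi'\|_{L^q}.
\end{equation}
Since $\sup_f|c_f|=\gamma^{1/q}$, it also follows that
$$
\big\|\Theta_n-\gamma^{1/q}|\psi'|\big\|_{L^q}\leq\int_\R\|\psi'(\cdot+t/\alpha_n)-\psi'\|_{L^q}\,\theta(t)\,dt\to0.
$$
The general case is obtained by density, thanks to \eqref{unif} and the bound $\|g_n\|_{L^q}\lesssim\|\psi'\|_{L^q}$.
\end{proof}

\subsection{Decoupling of the energy}

\begin{prop}\label{decouple}
Let $V_n=\sum_{k\leq\ell}w^{(k)}(\cdot-y_n^{(k)})+\sum_{j\leq\ell}g_n^{(j)}$ be as in Theorem \ref{energy} d). Let $(\rr_n)$ be any bounded sequence in $X$ with the two properties \eqref{free}. Then
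$$
\liminf_{n\to\infty}E(V_n+\rr_n)\geq\cE_\ell=\lim_{n\to\infty}E(V_n).
$$
\end{prop}

\begin{proof}
It is enough to argue along a subsequence of an arbitrary subsequence. We may thus assume that $a_{ij}=\lim h(x_n^{(i)},x_n^{(j)})/\alpha_n^{(i)}$ exists in $[0,\infty]$ for all $i\neq j$, and that each $x_n^{(j)}-y_n^{(k)}$ converges or tends to infinity.

Fix $\eps>0$. Choose bounded open sets $O_k$ whose closures avoid the finite limits of the $x_n^{(j)}-y_n^{(k)}$. Choose finite unions of open intervals $J_i$ with compact closure in $]s_i,\infty[\,\setminus\{a_{ij};\ j\neq i\}$. We can do this in such a way that
$$
E(w^{(k)},\R^N\setminus O_k)\leq\eps,\qquad\gamma\int_{\R\setminus J_i}|{\psi^{(i)}}'|^q\,ds\leq\eps.
$$
We claim that the sets
$$y_n^{(k)}+O_k\qquad\mbox{and}\qquad\Omega_n^{(j)}=\{x;\ -\log|x-x_n^{(j)}|\in\alpha_n^{(j)}J_j\}$$
are pairwise disjoint for large $n$. Since $\Omega_n^{(j)}$ shrinks to $x_n^{(j)}$, only two sets of the second kind could meet. Suppose that $z_n\in\Omega_n^{(i)}\cap\Omega_n^{(j)}$ for infinitely many $n$. Up to exchanging $i$ and $j$, there are two cases. If $\alpha_n^{(i)}=o(\alpha_n^{(j)})$, then $|z_n-x_n^{(j)}|=o(|z_n-x_n^{(i)}|)$. If $i\sim j$ and $i<j$, then $|z_n-x_n^{(j)}|=o(|x_n^{(i)}-x_n^{(j)}|)$, because $\inf J_j>a_{ij}$. In both cases $|z_n-x_n^{(i)}|/|x_n^{(i)}-x_n^{(j)}|\to1$. This forces $a_{ij}\in\overline{J_i}$, which we have excluded.

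Put $v_n=V_n+\rr_n$. Then $v_n(\cdot+y_n^{(k)})\rightharpoonup w^{(k)}$ weakly in $X$. By \eqref{fixed} and Lemma \ref{trace} c), the derivative of the trace of $(v_n)$ on the $j$-th ray equals ${\psi^{(j)}}'$ on $J_j$. We use weak lower semicontinuity on $y_n^{(k)}+O_k$ and Lemma \ref{lower} on $\Omega_n^{(j)}$. This gives $\liminf E(v_n)\geq\cE_\ell-2\ell\eps$, which proves the lower bound, in particular for $\rr_n=0$.

For the upper bound, Lemmas \ref{lower} and \ref{upper} applied to $g_n^{(j)}$ show that $\limsup E(g_n^{(j)},\R^N\setminus\Omega_n^{(j)})\leq\eps$. So we can restrict each of the $2\ell$ terms of $TV_n$ to its own set, with an error at most $\eps^{1/q}+o(1)$ in $L^q$. The restricted terms have disjoint supports. Hence
$$\limsup_{n\to\infty} E(V_n)^{1/q}\leq\cE_\ell^{1/q}+2\ell\eps^{1/q},$$
and we let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
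Assertion d) is contained in Proposition \ref{decouple}. In \eqref{decomp}, the $w^{(k)}$ belong to $X$ as weak limits, and $(\rr_n^{(\ell)})$ is bounded in $X$ by Lemma \ref{upper}. Let $V_n=u_n-\rr_n^{(\ell)}$. By \eqref{free} and Proposition \ref{decouple},
\begin{equation}\label{line}
\liminf_{n\to\infty}E(V_n+\tau\,\rr_n^{(\ell)})\geq\cE_\ell=\lim_{n\to\infty}E(V_n)\qquad\mbox{for all }\tau\in\R.
\end{equation}
Taking $\tau=1$ gives a).

Suppose that $E(u_n)\to\cE_\infty$. The $L^q$ norms of $Tu_n$ and $TV_n$ are at most $\cE_\infty^{1/q}+o(1)$. By \eqref{line} with $\tau=1/2$, the norm of their midpoint is at least $\cE_\ell^{1/q}+o(1)$. Since $\cE_\ell\to\cE_\infty$, uniform convexity gives $\lim_\ell\limsup_nE(\rr_n^{(\ell)})=0$. The converse follows from the triangle inequality. This proves b).

If $q=2$, expanding \eqref{line} for $\pm\tau$ gives
$$
\limsup_{n\to\infty}2\big|{\rm Re}\,\langle TV_n,T\rr_n^{(\ell)}\rangle\big|\leq|\tau|\limsup_{n\to\infty}E(\rr_n^{(\ell)}).
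$$
Letting $\tau\to0$ yields c).
\end{proof}

\subsection{The critical level}

\begin{proof}[Proof of Corollary \ref{cor}]
Note that $\beta^{1/q'}=N^{1/q'}\gamma^{1/q}$. By \eqref{first}, H\"older's inequality and Theorem \ref{energy} a),
\begin{equation}\label{chain}
(\beta^{1/q'}\Lambda)^q=\gamma|\psi^{(1)}(1)|^q\leq\gamma\sum_j\|{\psi^{(j)}}'\|_{L^q}^q\leq1-\sum_kE(w^{(k)}).
\end{equation}
This is a). If $\Lambda<\beta^{-1/q'}$, Theorem \ref{orlicz} gives the first alternative of b). Otherwise all the members of \eqref{chain} equal $1$. Then there is no $w^{(k)}$ and only one profile. By the equality case in H\"older's inequality, this profile is $\zeta\gamma^{-1/q}{\mathbf L}$ with $|\zeta|=1$. Moreover $E(u_n)\to1=\cE_\infty$, so $E(u_n-g_n^{(1)})\to0$ by Theorem \ref{energy} b).

If $u_n\to0$ in $L^q$, there is no $w^{(k)}$, and Lemma \ref{tail} gives $\limsup\|\rr_n^{(j)}\|_{L^\phi}\leq\Lambda_j$. By \eqref{big} and Theorem \ref{energy} a),
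$$\sum_{j=0}^\ell(\beta^{1/q'}\Lambda_j)^q\leq1,$$
which proves \eqref{rate}.

For the optimality, let $u_n$ be the sum of the $\ell+1$ elementary concentrations with scale $n$, profile $((\ell+1)\gamma)^{-1/q}{\mathbf L}$ and cores $4je_1$, $0\leq j\leq\ell$. By Theorem \ref{energy} d), we can ensure $E(u_n)=1$ after multiplication by a factor tending to $1$. A sum $G_n$ of at most $\ell$ elementary concentrations is supported in $\ell$ unit balls, so it vanishes on one of the balls $B(4je_1,1)$. On the concentric ball of radius $\e^{-n-1}$, we have
$$u_n-G_n=(1+o(1))\,((\ell+1)\gamma)^{-1/q}\,n^{1/q'}.$$
Therefore $\int\phi(|u_n-G_n|/\lambda)\,dx\to\infty$ whenever $\lambda<\beta^{-1/q'}(\ell+1)^{-1/q}$.
\end{proof}

\section{Appendix}

\subsection{Appendix A: The endpoints $\nu=q$ and $q=\infty$}

The following example distributes the norm over many scales, as do those of \cite{So} for Lorentz spaces and of \cite{AT} in the plane. When $q=\infty$, we take $q'=1$.

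\begin{prop}
Let $1\leq p<\infty$ and $1<q\leq\infty$. There exist $c>0$ and a bounded sequence $(u_n)$ in $\cB$, tending to zero in $L^p$, with the following property. For every $\ell$ and all functions $G_n$, each supported in a union of $\ell$ unit balls,
$$\liminf_{n\to\infty}\|u_n-G_n\|_{\cL_q}\geq c.$$
\end{prop}

This sequence has no translation profile. So \eqref{small} fails for $\nu=q$, and for $q=\infty$ there is no decomposition with a remainder small in $\cL_\infty$.

\begin{proof}
For $1\leq j\leq n$, let $t_j=4^{n+j}$, and set
$$
u_n(x)=\sum_{j=1}^n(nt_j)^{-1/q}\int_{t_j}^{2t_j}\chi\big(\e^t(x-4je_1)\big)\,dt.
$$
The intervals $[t_j,2t_j]$ are disjoint, so $(u_n)$ is bounded in $\cB$ by Lemma \ref{synth}. It tends to zero in $L^p$ by Minkowski's inequality.

The function $G_n$ vanishes on $B(4je_1,1)$ for at least $n-\ell$ indices $j$. For each of them, $u_n-G_n=n^{-1/q}t_j^{1/q'}$ on $B(4je_1,\e^{-2t_j-1})$. Thus, for large $n$,
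$$
(u_n-G_n)^*(\e^{-Nt})\geq n^{-1/q}t_j^{1/q'}\qquad\mbox{for }3t_j\leq t\leq4t_j.
$$
This settles the case $q=\infty$. If $q<\infty$, each of these disjoint intervals contributes at least a fixed multiple of $1/n$ to $\|u_n-G_n\|_{\cL_q}^q$.
\end{proof}

\subsection{Appendix B: The endpoint $p=\infty$}

Let $1<q<\infty$. The sequence $u_n(x)=\e^{in\,x\cdot e_1}\chi(x)$ is bounded in $B^0_{\infty,q}$, and all its translates tend weakly to zero. Its modulus equals $1$ on a fixed ball, whereas elementary concentrations tend to zero in measure. Hence the remainder in \eqref{decomp} cannot be small in any $\cL_\nu$, and Theorem \ref{main} does not extend to $p=\infty$.

\end{document}
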